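\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[hmargin=1.5in, vmargin=1.5in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\SI}{\mathcal{SI}}
\newcommand{\SIBK}{\mathcal{SIBK}}
\DeclareMathOperator{\Mod}{Mod}
\newcommand{\p}[1]{\medskip\noindent {\bf #1.}}

\title[Factoring by merging curves]{Factoring in the hyperelliptic Torelli group\\ by merging curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary algorithm that writes any element of the hyperelliptic Torelli group of a surface with one boundary component as a product of Dehn twists about symmetric separating curves of genus 1 and 2. This proves the factoring theorem of Brendle and Margalit for the whole stabilizer of a curve. It also reproves the theorem of Brendle, Margalit, and Putman that these twists generate the group. The proof consists of a cancellation rule for words and a diamond lemma for multicurves in the sphere.
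\end{abstract}

\maketitle

\section{Introduction}

Let $S_g^1$ be a surface of genus $g$ with one boundary component, and fix a hyperelliptic involution $s$ of $S_g^1$. A mapping class belongs to the hyperelliptic Torelli group $\SI(S_g^1)$ if it acts trivially on $H_1(S_g^1)$ and has a representative commuting with $s$. A curve is \emph{symmetric} if $s$ preserves it, and the \emph{genus} of a separating curve is the genus of the side away from the boundary. Hain \cite{hain} conjectured that the Dehn twists about symmetric separating curves generate the hyperelliptic Torelli group. This was proved by Brendle, Margalit, and Putman \cite{BMP}.

\p{Algorithmic factorizations} For a symmetric nonseparating curve $a$, let $\SI(S_g^1,a)$ be its stabilizer in $\SI(S_g^1)$. Cutting along $a$ and capping gives an exact sequence
\[ 1 \to \SIBK(S_g^1,a) \to \SI(S_g^1,a) \to \SI(S_{g-1}^1) \to 1. \]
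Brendle and Margalit \cite[Theorem 1.1]{factor} state that the elements of $\SI(S_g^1,a)$ can be factored, by an explicit algorithm, into twists about symmetric separating curves of genus 1 and 2. The algorithm they describe treats the kernel $\SIBK(S_g^1,a)$. The statement for the whole stabilizer is deeper, since it implies Hain's conjecture in genus $g-1$. We prove that statement, and we do not need the element to fix a curve.

\begin{thm}
\label{thm:alg}
There is an explicit algorithm that writes any $f\in\SI(S_g^1)$ as a product of Dehn twists, and inverse twists, about symmetric separating curves of genus 1 and 2. If $f\in\SI(S_g^1,a)$, then the curves are disjoint from $a$.
\end{thm}

The proof has two parts. An element of $\SIBK(S_g^1,a)$ is a word in certain twists, and we erase this word by swapping letters that stand two places apart and cancelling equal neighbors. This short argument, given in Section~\ref{sec:alg}, already recovers the algorithmic result proved in \cite[Section 2]{factor}. To reach a general $f$, we must move $f(a)$ back to $a$ by separating twists. In Section~\ref{sec:hom} we represent the homology class of $a$ by multicurves, and we simplify a multicurve by merging its components until one is left. The main point is that, up to separating twists, the result does not depend on the merges chosen.

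Apart from basic surface topology, we use only the Birman--Hilden theorem, the Birman exact sequence, and braid combing. No result of \cite{sibk}, \cite{factor}, or \cite{BMP} is assumed. We make no claim about the length of the factorizations.

\p{Earlier work} The outline of Section~\ref{sec:alg} is due to Brendle and Margalit \cite{sibk,factor}. They passed to a free group, computed its action on homology, used squares of loops around one or three points as relators, and showed how to lower the genus of a twist and how to induct using stabilizers. Our cancellation rule replaces their presentation of a free abelian quotient and their commutator identity.

The proof of Hain's conjecture in \cite{BMP} constructs an infinite presentation of the level two symplectic group from the connectivity properties of complexes of isotropic bases. It also constructs an action of the symplectic group on a quotient of the pure braid group, by checking relations. Section~\ref{sec:hom} replaces all of this.

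The closest model for Section~\ref{sec:hom} is the proof by Hatcher and Margalit \cite{HM} of the Birman--Powell theorem. They also simplify multicurves in a fixed homology class along arcs, and they compare such arcs by point pushing. Our cycles are integral versions of the skew-symmetric cycles of Brendle, Childers, and Margalit \cite{BCM}. Those are modeled on the cycles of Bestvina, Bux, and Margalit \cite{BBM}, whose draining operation appears in Case~2 below. The induction is that of Newman's diamond lemma \cite{newman}, and the reduction to generators in Case~1 is in the spirit of Putman \cite{putman}.

\section{The factoring algorithm}
\label{sec:alg}

In this section we factor the elements of $\SIBK(S_g^1,a)$. We then deduce Theorem~\ref{thm:alg} from one statement about homologous curves, Proposition~\ref{prop:hom}.

\p{The setup} The quotient $S_g^1/\langle s\rangle$ is a disk $D$ with $2g+1$ marked points. By the Birman--Hilden theorem \cite[Section 9.4]{primer}, lifting identifies the braid group $B_{2g+1}=\Mod(D)$ with the group of mapping classes of $S_g^1$ that have representatives commuting with $s$. The input to the algorithm is a braid word. Capping $D$ by a disk with one marked point $\infty$ gives a sphere $\Sigma$ with $2g+2$ marked points. Its branched double cover is the closed surface $S_g$, and $H_1(S_g)=H_1(S_g^1)$.

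An \emph{arc} is an embedded path that joins two distinct marked points and avoids the others. Arcs in $D$ correspond to symmetric nonseparating curves in $S_g^1$, and we use the same letter for both. The half-twist $H_a$ about an arc $a$ lifts to the Dehn twist about its preimage. In particular, a braid fixes the arc if and only if its lift fixes the curve. For an arc $a$ in $\Sigma$, we write $[a]$ for the homology class of its preimage, with a chosen orientation.

A curve in $\Sigma$ is \emph{odd} or \emph{even} according to the number of marked points on either side. An even curve $c$ has two lifts, and $T_c$ lifts to the product of the twists about them. If $c\subset D$ surrounds $2k+1$ points, then its preimage is a symmetric separating curve of genus $k$, and $T_c^2$ lifts to the twist about this preimage. The lift of $T_c$ acts as $-1$ on the homology of the genus $k$ side and as $+1$ on the orthogonal complement. We call $T_c^{\pm2}$ a \emph{separating twist of genus $k$}.

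Let $\Theta$ be the normal subgroup generated by the $T_c^2$ with $c$ odd, in $\Mod(D)$ or in $\Mod(\Sigma)$. To \emph{construct} an element of $\Theta$ means to write it as a product of these generators and their inverses.

Pushing a disk $E$ around a loop gives a mapping class that is well defined up to powers of $T_{\partial E}$; see \cite[Section 4.2]{primer}. We compose loops so that pushing is multiplicative. The push along a simple loop is $T_cT_d^{-1}$, where $c$ and $d$ bound an annular neighborhood of the union of $E$ and the loop.

\p{Pushing an arc} Fix an arc $a\subset D$, and let $p_1,\dots,p_{2g-1}$ be the marked points of $D$ not on $a$. Let $K_a$ be the group of braids that fix $a$ and become trivial when the endpoints of $a$ are forgotten. Thus $\SIBK(S_g^1,a)=K_a\cap\SI(S_g^1)$. Shrinking $a$ to a point and applying the Birman exact sequence gives a central extension
\[ 1\to\langle H_a\rangle\to K_a\to \pi_1(D-\{p_1,\dots,p_{2g-1}\})\to1. \]

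Choose arcs $u_i$ from one endpoint of $a$ to the $p_i$, otherwise disjoint from each other and from $a$. Let $t_i$ be the twist about the curve surrounding $a\cup u_i$. The $t_i$ map to a basis of simple loops for the free group, and Artin's combing algorithm \cite{artin} writes any element of $K_a$ as a word in the $t_i$ times a power of $H_a$. Finally, choose an arc $z_i\subset\Sigma$ from $p_i$ to $\infty$ that meets $a\cup u_1\cup\dots\cup u_{2g-1}$ only at $p_i$.

\begin{lem}
\label{lem:cancel}
Let $h\in K_a$. Each $h[z_i]-[z_i]$ is a multiple of $[a]$. One can write $h=\theta wH_a^m$, where $\theta$ is an explicit product of separating twists of genus 1 and 2 about curves disjoint from $a$, and $w$ is a word in only those $t_i$ for which $h[z_i]\neq[z_i]$.
\end{lem}

\begin{proof}
Write $h$ as $t_{i_1}^{\pm1}\cdots t_{i_\ell}^{\pm1}$ times a power of $H_a$. Let $n_i$ be the number of occurrences of $t_i^{\pm1}$ in odd positions minus the number in even positions.

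The twist $t_i$ acts as $-1$ on $W_i=\langle[a],[u_i]\rangle$ and as $+1$ on $W_i^\perp$. Orient $z_i$ so that it has the same algebraic intersection with $u_i$ as $a$ does. Then $[z_i]-[a]\in W_i^\perp$, and so
\[ t_i^{\pm1}[a]=-[a],\qquad t_i^{\pm1}[z_i]=[z_i]-2[a]. \]
The other $t_j$, and $H_a$, fix $z_i$. By induction on $\ell$ we obtain
\[ h[z_i]=[z_i]-2n_i[a]. \]

Now work modulo $H_a$ and the separating twists of genus 1 and 2 about curves disjoint from $a$. These generate a normal subgroup of the stabilizer of $a$. We have
\[ t_i^2\equiv1,\qquad t_it_jt_k\equiv t_kt_jt_i. \]
The first relation is clear, and it implies the second if two indices agree. If the indices are distinct, then one side of the second relation maps to a simple loop around $p_i$, $p_j$, $p_k$. Up to a power of $H_a$, that side is $T_cT_d^{-1}$ for disjoint curves $c$ and $d$ surrounding five and three points. So it is congruent to its inverse, which is congruent to the other side.

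We may therefore drop the signs, swap letters that stand two places apart, and cancel equal neighbors. None of these moves changes any $n_j$. If $n_i=0$ and $t_i$ occurs, then it occurs in positions of both parities. Move one occurrence by swaps until it is next to one of the other parity, and cancel them. Repeating this removes every $t_i$ with $n_i=0$. Each move contributes explicit separating twists. We collect these on the left, using the fact that a conjugate of a twist is the twist about the image curve.
\end{proof}

For example, on the level of subscripts the commutator $[t_4t_3,t_2t_1]$ is erased by
\[ 43213412\to41233412\to412412\to412214\to\emptyset; \]
compare \cite[Section 3.2]{factor}.

\begin{cor}
\label{cor:push}
\mbox{}
\begin{enumerate}
\item Each element of $\SIBK(S_g^1,a)$ is an explicit product of separating twists of genus 1 and 2 about curves disjoint from $a$.
\item Let $g\geq2$, and let $b$ and $z$ be disjoint arcs in $\Sigma$. Let $c$ and $c'$ bound an annulus that contains $b$ and no other marked points, and set $h=T_cT_{c'}^{-1}$. If $h[z]=\pm[z]$, then one can construct $\theta\in\Theta$ with $h(z)=\theta(z)$.
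\end{enumerate}
\end{cor}

\begin{proof}
In (1) the word $w$ of Lemma~\ref{lem:cancel} is empty. Then $H_a^m$ acts trivially on homology, so $m=0$.

In (2), let an endpoint of $z$ play the role of $\infty$. Then $h\in K_b$, and we can choose the $u_i$ so that $z=z_1$. Since $g\geq2$, the classes $[z]$ and $[b]$ are independent. As $h[z]-[z]$ is a multiple of $[b]$, we must have $h[z]=[z]$. Thus $h=\theta wH_b^m$, where $w$ does not involve $t_1$, and $wH_b^m$ fixes $z$.
\end{proof}

\p{Higher genus twists} Suppose that $c\subset D$ surrounds $2k+1\geq7$ points. Inside $c$, choose an arc $b$ and a disjoint curve $d$ surrounding the other $2k-1$ points. Then $T_c^2T_d^{-2}$ lies in $\SIBK(S_g^1,b)$, so Corollary~\ref{cor:push}(1) factors it. Repeating this with $d$, we can rewrite any separating twist in terms of those of genus 1 and 2.

\p{The algorithm} The remaining ingredient is proved in Section~\ref{sec:hom}.

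\begin{prop}
\label{prop:hom}
Given arcs $a$ and $a'$ in $D$ with $[a']=\pm[a]$, one can construct $\theta\in\Theta$ with $\theta(a)=a'$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We use recursion on $g$; for $g=0$ the group is trivial. If no arc $a$ fixed by $f$ is given, choose any arc $a$ and construct $\theta\in\Theta$ with $\theta(a)=f(a)$. Rewrite $\theta$ using twists of genus 1 and 2, and replace $f$ by $\theta^{-1}f$. We may now assume that $f(a)=a$.

Forgetting the endpoints of $a$ gives a braid $f'\in B_{2g-1}$. The corresponding double cover is obtained by cutting $S_g^1$ along $a$ and capping, so its homology is $[a]^\perp/\langle[a]\rangle$. Hence $f'\in\SI(S_{g-1}^1)$. Factor $f'$ recursively, drawing the curves in a subdisk of $D$ that contains the $p_i$ and misses $a$. The same product of twists defines $\theta'\in B_{2g+1}$, and $(\theta')^{-1}f$ lies in $\SIBK(S_g^1,a)$. Corollary~\ref{cor:push}(1) completes the factorization.
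\end{proof}

\section{Homologous curves}
\label{sec:hom}

In this section we prove Proposition~\ref{prop:hom}. We work in the sphere $\Sigma$ and fix the primitive class $v=[a]$.

\subsection{Cycles and merges}

A \emph{cycle} is a closed 1-manifold $M\subset\Sigma$ avoiding the marked points, together with an orientation of its preimage $\widetilde M\subset S_g$ that is reversed by $s$. We require that $\widetilde M$ represent $2v$. Each component of $M$ is even, since a free involution of a circle preserves orientation, and its two oriented lifts are homologous. For example, the curve surrounding $a$ is a cycle. We consider cycles up to isotopy, and we discard \emph{trivial} components, those bounding unmarked disks. Let $|M|$ be the number of components that remain.

A \emph{band} for $M$ is an embedded path $\alpha$ that avoids the marked points, meets $M$ exactly in its endpoints, and has a lift lying on the same side of $\widetilde M$ at both ends. Surgery along $\alpha$ respects orientations upstairs and gives a new cycle $M_\alpha$. A band joining two different components is a \emph{merge}; in this case $|M_\alpha|<|M|$.

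Surgery along a band with both ends on one component splits that component in two, and it is undone by joining the two again. Joining a trivial circle to another component has no effect on the cycle. So, even if trivial circles are kept, every surgery is a merge, is the inverse of a merge, or has no effect.

\begin{lem}
\label{lem:connect}
Any two cycles are related by a sequence of merges and inverse merges.
\end{lem}

\begin{proof}
Take a chain of $2g+1$ arcs through all the marked points, transverse to both cycles, and lift each arc $e$ of the chain to a path in $S_g$. This assigns signs to the points where a cycle meets $e$. Their sum is the algebraic intersection number of $v$ with $[e]$, so it is the same for both cycles. If two consecutive points have opposite signs, then the segment between them is a band, and surgery removes both points. After all such surgeries and an isotopy, the two cycles agree near the chain, including orientations. That is, they agree outside an unmarked disk $U$.

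A lift of $\partial U$ assigns signs to the points where the cycles cross $\partial U$, and these sum to zero. If there are any such points, then two consecutive ones have opposite signs. Surger both cycles along the segment of $\partial U$ between them. The cycles still agree outside $U$, and there are two fewer crossings. When no crossings remain, the cycles differ only by trivial circles inside $U$.
\end{proof}

A \emph{region} of $M$ is the closure of a component of $\Sigma-M$. There are two kinds.

Suppose that the region contains a marked point. Rerouting a path to the other side of that point changes the sheet on which its lift ends. Hence any two boundary curves are joined by a merge. The merge can be chosen to avoid given disjoint paths, provided these do not disconnect the region. Alternatively, it can be chosen to avoid a given disk in the region containing three marked points, by rerouting across the whole disk.

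Suppose that the region is unmarked. Its boundary curves are even, so it has two disjoint lifts; choose one. Call a boundary curve \emph{positive} if the orientation of $\widetilde M$ agrees there with the boundary orientation of this lift, and \emph{negative} otherwise. A path between two different boundary curves is a merge exactly when they have the same sign.

It follows that a region containing no merge is either a disk or an unmarked annulus between two coherently oriented parallel curves.

\begin{lem}
\label{lem:reduce}
Every cycle $M$ can be reduced by merges to a single curve. The marked points on one side of this curve are exactly the two endpoints of $a$. If $M$ misses a disk containing three marked points, then the merges and the final curve can be chosen to miss it.
\end{lem}

\begin{proof}
Merge until no merge remains, avoiding the disk if one is given. By the description of the regions, the result consists of $k$ coherent parallel copies of a curve $c$. A lift $\widetilde c$ satisfies $k[\widetilde c]=v$, so $k=1$. An arc $e$ has its endpoints on opposite sides of $c$ exactly when $[e]$ has odd intersection with $[\widetilde c]=v$. So $c$ partitions the marked points in the same way as the curve surrounding $a$.
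\end{proof}

\subsection{Comparing merges}

Since $\Theta$ is normal, $\Mod(\Sigma)$ permutes the $\Theta$-orbits of isotopy classes of unoriented curves.

\begin{lem}
\label{lem:diamond}
The single curves obtained from a cycle $M$ by merges all lie in one $\Theta$-orbit $\Phi(M)$.
\end{lem}

\begin{proof}
We induct on $|M|$, the case $|M|=1$ being trivial. For each merge $\alpha$, the orbit $\Phi(M_\alpha)$ is defined by induction. Call two merges \emph{equivalent} if they give the same orbit. We must show that all merges of $M$ are equivalent.

Disjoint merges $\alpha$ and $\beta$ that join different pairs of components are equivalent, since both $M_\alpha$ and $M_\beta$ reduce to the result of surgery along both. This applies to merges in different regions, because two regions share at most one boundary curve. So if two regions contain merges, we are done.

Assume then that all merges lie in one region $R$, with boundary curves $c_1,\dots,c_r$. The cycle $M$ consists of $k_j\geq1$ coherent parallel copies of each $c_j$. Let $E_j$ be the disk bounded by $c_j$ on the side away from $R$. It contains at least two marked points.

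\p{Case 1: $R$ contains marked points} Call these points $q_0,\dots,q_m$. Choose disjoint merges $\alpha_2,\dots,\alpha_r$, where $\alpha_j$ joins $c_1$ to $c_j$. They are equivalent, so the orbit $O=\Phi(M_{\alpha_j})$ does not depend on $j$. Note that
\begin{equation}
\label{eq:fix}
T_d(O)=O\ \text{ if $d$ is an even curve that can be isotoped off some $M_{\alpha_j}$,}
\end{equation}
since then $T_d$ fixes $M_{\alpha_j}$. This applies to each of $c_1,\dots,c_r$.

Let $\beta$ be any merge. We will show that $\Phi(M_\beta)=O$. If $\beta$ does not join $c_1$ to $c_2$, then it is disjoint from, and so equivalent to, a merge that does. We may therefore assume that $\beta$ joins $c_1$ to $c_2$.

Push $E_1$ along $\alpha_2$ until it is next to $c_2$, then alongside $c_2$, and then back along $\beta$. This gives a homeomorphism $h$, supported in $R$, that carries $\alpha_2$ to $\beta$ up to an isotopy in which the endpoints may slide. Shrink $E_1$ to a base point, so that its track is a loop in the punctured surface $R\cup E_1-\{q_0,\dots,q_m\}$. Since $\alpha_2$ and $\beta$ are both merges, this loop is \emph{even}, meaning that it lifts to a closed loop. Thus $h$ has a lift fixing $\widetilde M$ pointwise. It follows that $M_\beta=h(M_{\alpha_2})$ and $\Phi(M_\beta)=h(O)$.

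It now suffices to show that the push along every even loop preserves $O$. By \eqref{eq:fix} the ambiguity by powers of $T_{c_1}$ is harmless, so we need only check generators.

Let $y_j$ be the simple loop that follows $\alpha_j$ and goes around $c_j$. Join the base point to $q_1,\dots,q_m$ by paths disjoint from each other and from the $\alpha_j$, and let $x_1,\dots,x_m$ be the corresponding simple loops. No loop around $q_0$ is needed: the $x_i$ and $y_j$ freely generate the fundamental group. Orient all these loops alike, so that each $x_1y_j$ is represented by a simple loop. Number the paths in cyclic order starting from $\alpha_2$, in the direction for which each $x_1x_i$ with $i\geq2$ is represented by a simple loop meeting $\alpha_2$ only at the base point.

The $x_i$ are odd and the $y_j$ are even. So the even subgroup has Schreier generators $x_ix_1^{-1}$, $x_1x_i$, $y_j$, and $x_1y_jx_1^{-1}$. Hence it is also generated by
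\[ x_i^2,\qquad (x_1y_j)^2,\qquad y_j,\qquad x_1x_i\quad(i\geq2). \]

The first two types are squares of odd simple loops. Their pushes are $T_c^2T_d^{-2}$ with $c$ and $d$ odd, and these lie in $\Theta$.

The push along $y_j$ is a product of powers of the twists about $c_j$ and about the curve obtained by merging $c_1$ with $c_j$ along $\alpha_j$. It preserves $O$ by \eqref{eq:fix}.

Finally, the loop $x_1x_i$ surrounds an arc $b$ from $q_1$ to $q_i$ that misses $\alpha_2$. The push along it is $(T_cT_d^{-1})^{\pm1}$, where $d$ surrounds $b$, and $c\subset R$ surrounds $b$ and $E_1$. By \eqref{eq:fix}, both $T_d$ and $T_{c_1}$ preserve $O$, so it remains to treat $T_cT_{c_1}^{-1}$. Enlarge $b$ to a disk in $R-\alpha_2$ whose marked points are $q_0$, $q_1$, and $q_i$. By Lemma~\ref{lem:reduce}, we can reduce $M_{\alpha_2}$ away from this disk to a curve surrounding an arc $z$. This curve lies in $O$, and $z$ is disjoint from $b$, since the disk must lie on the side with more than two marked points. The even curves $c$ and $c_1$ can be isotoped off $M$, so their twists fix $v=\pm[z]$. They bound an annulus containing $b$ and no other marked points, and $g\geq2$ because $E_1$, $E_2$, and $b$ account for at least six marked points. By Corollary~\ref{cor:push}(2), $T_cT_{c_1}^{-1}$ preserves $O$. This completes Case~1.

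\p{Case 2: $R$ is unmarked} Choose the lift of $R$ so that at least half of the $c_j$ are positive. If there is a merge between negative curves, then there are at least two positive curves, and some merge between positive curves is disjoint from it. So it suffices to compare merges between positive curves.

Let $k$ be the least value of $k_j$ among the positive $c_j$. Form $M'$ from $M$ by deleting $k$ copies of each positive curve and adding $k$ copies of each negative curve. Upstairs we have subtracted a boundary, so $M'$ is a cycle, and $|M'|\leq|M|$. Some positive curve $c_j$ has disappeared, so the region of $M'$ containing $R$ also contains the marked points of $E_j$. All merges of $M'$ lie in this region. Hence $\Phi(M')$ is well defined, by Case~1 or by induction.

Let $\alpha$ be a merge between positive curves. Extend it to a system of disjoint merges that connects the positive curves in the pattern of a tree. Surgery along all of these produces a curve $c\subset R$ separating the positive curves from the negative ones. Doing this $k$ times, starting with $\alpha$, reduces $M_\alpha$ to the cycle $M''$ obtained from $M$ by trading $k$ copies of each positive curve for $k$ copies of $c$. On the other hand, merging the $k$ extra copies of the negative curves along a tree on the negative side of $c$ reduces $M'$ to the same cycle $M''$. (If there is at most one negative curve, then $M'=M''$.) Therefore $\Phi(M_\alpha)=\Phi(M'')=\Phi(M')$, which does not depend on $\alpha$.
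\end{proof}

\subsection{Constructing the twists}

\begin{proof}[Proof of Proposition~\ref{prop:hom}]
The curves surrounding $a$ and $a'$ are cycles, once their lifts are suitably oriented. By Lemma~\ref{lem:connect} they are related by merges and inverse merges, and by Lemma~\ref{lem:diamond} such moves do not change $\Phi$. So a product $\theta$ of squares of twists about odd curves carries the first curve to the second. These twisting curves, and any isotopy avoiding $\infty$, can be moved into $D$. A curve in $D$ surrounding two marked points determines the arc inside it, so $\theta(a)=a'$.

It remains to check that the proofs produce $\theta$. Take all curves and paths to be polygonal. Lemmas~\ref{lem:connect} and~\ref{lem:reduce} give explicit sequences of surgeries. The proof of Lemma~\ref{lem:diamond} is a recursive procedure: given two sequences of merges reducing $M$ to single curves, it returns a product of separating twists carrying one curve to the other.

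Indeed, each comparison of two merges in that proof is made by finitely many calls on cycles with fewer components, except that Case~2 calls Case~1 on a cycle with no more components. So the recursion terminates. In Case~1, fix a curve $z_0$ obtained by reducing $M_{\alpha_2}$, and write the even loop as a word in the listed generators. For the push $h$ along each generator, recursive calls and Corollary~\ref{cor:push}(2) construct $\theta_h\in\Theta$ with $h(z_0)=\theta_h(z_0)$. The same holds for $T_{c_1}$. We pass to products and inverses by the rules
\[ \theta_{hh'}=(h\theta_{h'}h^{-1})\,\theta_h,\qquad \theta_{h^{-1}}=h^{-1}\theta_h^{-1}h, \]
where conjugating a product of twists just moves its curves. Applying the procedure at each step of the sequence from Lemma~\ref{lem:connect}, and multiplying the outputs, gives $\theta$.
\end{proof}

\end{document}
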